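# An approximation scheme for survivable and activation networks with bounded total demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can we design a network when only a constant number of paths is requested? In the Activation Survivable Network problem we must connect given pairs $s_i,t_i$ by $r_i$ disjoint paths each, and every node pays the largest threshold among the edges that it uses. We show that the problem admits ratio $1+\epsilon$ in polynomial time whenever the total demand $\sum_i r_i$ is constant. This holds for directed and undirected graphs, for edge-disjoint and node-disjoint paths, and with capacities. To our knowledge the result is new even for ordinary edge costs. There it extends the Feldman–Ruhl theorem on unit demands to higher connectivity, at the price of a factor $1+\epsilon$.

We also determine the approximation threshold of two basic problems with unbounded total demand. For Min-Power $k$ Disjoint Paths in undirected graphs, which apparently was not known to be NP-hard, the known ratio $2$ is optimal unless P = NP. For $\theta$-bounded Activation Edge-Cover, so is the ratio $1+\omega(\theta)$ of Nutov and Shalom.

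## 1 Introduction

Let $G=(V,E)$ be a directed or undirected multigraph without loops, in which every edge $e=uv$ has two non-negative **thresholds** $\tau^e_u,\tau^e_v$. A non-negative **assignment** $\mathbf a=\{a_v:v\in V\}$ **activates** $e$ if $a_u\ge\tau^e_u$ and $a_v\ge \tau^e_v$. Its **value** is $\sum_v a_v$. Activation problems ask for a cheapest assignment whose activated edges meet a given requirement. The model is due to Panigrahi [21]; see also the survey [18].

Nutov and Shalom [20] studied the requirement of covering a set of terminals. A trivial solution has ratio $1+\theta$, where $\theta$ is the slope of the instance (see Section 5). By paying an unavoidable part of the optimum in advance and treating the rest greedily, they lowered this to $1+\omega(\theta)$, where $\omega(\theta)$ is the root of $x+1=\ln(\theta/x)$. We ask how far a trivial solution can be improved when the requirement is connectivity.

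> **Activation Survivable Network**
>
> *Input:* A graph with thresholds, positive integer capacities on the edges and the nodes, and triples $(s_i,t_i,r_i)$ with $s_i\ne t_i$ and $r_i\ge1$, for $i=1,\dots,h$.
>
> *Output:* An assignment of minimum value such that, for each $i$, the activated edges contain $r_i$ paths from $s_i$ to $t_i$ that together use every edge and every inner node at most its capacity many times.

Paths of different pairs do not compete for capacity. Unit edge capacities give edge-disjoint paths, and unit node capacities give internally node-disjoint paths. We call $D=\sum_i r_i$ the **total demand** and denote the input size by $N$. Our main result is the following.

**Theorem 1.** *For every constant $D$, Activation Survivable Network admits a deterministic polynomial time approximation scheme. For $0<\epsilon\le1$, ratio $1+\epsilon$ is achieved in time $N^{g}$, where $g=(2D/\epsilon)^{O(D^2\log 2D)}$.*

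No bound on the slope is assumed. We next describe some particular cases and what was known about them.

**Survivable Network.** Here the edges have ordinary costs. Feldman and Ruhl [11] solved the directed problem exactly when $h$ is constant and all $r_i=1$. For higher demands, Cheriyan, Laekhanukit, Naves and Vetta [8] solved the rooted problem with constant $D$ in acyclic digraphs. For general digraphs we know of no earlier ratio better than the trivial $h$.

In undirected graphs, Bansal, Cheriyan, Grout and Ibrahimpur [5] gave randomized approximation schemes for $2$-connecting a constant number of terminals. For higher edge-connectivity we know of nothing better than Jain's ratio $2$ [17], even when $D$ is constant. See [13] for the parameterized complexity of these problems.

**Fixed Cost $k$-Flow.** Here we buy edges with costs and capacities so as to support an $st$-flow of value $k$, cf. [15]. A min-cost flow computation gives ratio $k$.

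**Fault-tolerant paths.** Adjiashvili, Hommelsheim, Mühlenthaler and Schaudt [1] considered graphs in which only some edges are vulnerable. In Fault-Tolerant Path, one $st$-path must survive any $k$ failures. In Fault-Tolerant Flow, $\ell$ edge-disjoint $st$-paths must survive any single failure. They obtained ratio $k$ for the first problem, and ratio $2$ for the second when $\ell$ is constant.

**Activation $k$ Disjoint Paths.** Here $h=1$, $r_1=k$, and all capacities are $1$. The problem has an easy ratio $2$, and ratio $1.5$ is known for $k=2$ [3, 19]. The case $\tau^e_u=\tau^e_v$ is Min-Power $k$ Disjoint Paths [16].

**Corollary 1.** *Each problem above admits a polynomial time approximation scheme when its parameter $D$, $k$, or $\ell$ is constant, in directed and in undirected graphs.*

The total demand can grow in two ways: through the connectivity, or through the number of terminals. Either one rules out an approximation scheme. For the first, we get a tight bound already with a single pair.

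**Theorem 2.** *Activation $k$ Disjoint Paths admits ratio $1+\epsilon$ in time $N^{O(k/\epsilon^{11})}$. If $k$ is part of the input, then ratio $2-\epsilon$ is NP-hard for every $\epsilon>0$, even for Min-Power $k$ Disjoint Paths in simple undirected graphs with thresholds in $\{0,1\}$.*

As far as we know, even NP-hardness was open for the undirected min-power problem, cf. [16, 18]. Belgi and Nutov [6] recently showed that $2$ is also the threshold for Min-Power Edge Multicover, under the Unique Games Conjecture.

For many terminals, a short reduction in the style of Guha and Khuller [14] shows that the main ratio of [20] is optimal.

**Theorem 3.** *For all $\theta,\epsilon>0$, it is NP-hard to approximate $\theta$-bounded Activation Edge-Cover within $1+\omega(\theta)-\epsilon$.*

The obstacle in Theorem 1 is disjointness. In a dynamic program that builds the paths piece by piece, two pieces may use the same edge. This is harmless for unit demands, but for higher demands it can destroy feasibility.

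We therefore partition the nodes, so that different pieces cannot meet. We order the nodes by the dual potentials of a min-cost flow for *one* pair. In this order, a constant fraction of the optimum lies on cuts that the paths of *all* pairs together cross only a constant number of times. We guess this fraction exactly and recurse between the cuts.

Dynamic programming over cuts with few solution edges goes back to Blum et al. [7] and Traub and Vygen [23]. Repeating it with a growing interface, so as to improve a ratio step by step, is the method of Traub, Vygen and Zenklusen [24] for Path TSP. Narrow orderings of optimal solutions appear, for unit demands, in Feldmann and Marx [12]. Paying part of each threshold in advance follows [20]. Our new ingredient is the ordering lemma, Lemma 2.

The running time is far from practical, and we leave open whether constant $D$ allows an exact polynomial algorithm.

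Section 2 treats a flow problem that is closed under our recursion, and Section 3 derives Theorem 1 from it. Sections 4 and 5 prove Theorems 2 and 3.

## 2 The Activation Multiflow problem

Throughout, a maximum over an empty set is zero.

> **Activation Multiflow**
>
> *Input:* A digraph $G=(V,E)$ with thresholds, and $h$ commodities. Commodity $i$ has integer capacities $\kappa^i_e,\kappa^i_v\ge1$, and integer supplies and demands $p^i_v,q^i_v\ge0$.
>
> *Output:* Integral flows $f=(f^1,\dots,f^h)$ with $0\le f^i_e\le\kappa^i_e$ and
> $$p^i_v+f^i(\delta^{in}(v))=q^i_v+f^i(\delta^{out}(v))\le\kappa^i_v\qquad\text{for all } i,v,$$
> that minimize $\mathrm{val}(f)=\sum_v\max\{\tau^e_v: e\text{ is incident to }v,\ F_e>0\}$, where $F=\sum_if^i$.

An instance has **size** $K\ge1$ if $\sum_{i,v}p^i_v\le K$. It has **load** $\mu$ if $\sum_i\kappa^i_v\le\mu$ for every $v$. Both parameters are upper bounds. We write $\mathsf{opt}$ for the optimal value.

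**Theorem 4.** *For every integer $d\ge0$, Activation Multiflow admits ratio*
$$1+(2\mu-1)\Big(1-\frac1{4\mu h}\Big)^d$$
*in time $N^{O(K(23\mu h)^d)}$.*

We begin with $d=0$. For an arc $e=uv$ let $c_e=\tau^e_u+\tau^e_v$. For $A\subseteq E$ define $\mathrm{val}_A(f)$ like $\mathrm{val}(f)$, but with the maxima taken over arcs of $A$ only.

**Lemma 1.** *Every feasible $f$ and every $A\subseteq E$ satisfy*
$$\mathrm{val}_A(f)\le\sum_{e\in A}c_eF_e\le2\mu\,\mathrm{val}_A(f).$$

*Proof.* Node $v$ contributes $\sum\tau^e_vF_e$ to the middle expression, where the sum is over the arcs of $A$ incident to $v$. The numbers $F_e$ in this sum are integers, and they add up to at most $2\mu$. ∎

The **split network** of commodity $i$ has two nodes $v^-,v^+$ for each $v\in V$, with supply $p^i_v$ at $v^-$ and demand $q^i_v$ at $v^+$. It has two kinds of arcs:

- an arc $v^-v^+$ of capacity $\kappa^i_v$ and cost $0$, for each node $v$;
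- an arc $u^+v^-$ of capacity $\kappa^i_e$ and cost $c_e$, for each arc $e=uv$.

Its integral feasible flows correspond to the feasible choices of $f^i$. All commodities have the same split arcs, so we regard $F$ as defined on these arcs too. Note that $F_a\le\mu$ for every split arc $a$.

The **basic algorithm** computes an integral min-cost flow in each split network. In particular it decides feasibility. Let $\lambda_i$ be the cost of flow $i$. Applying Lemma 1 to the computed solution and to an optimal one gives
$$\mathsf{opt}\ \le\ \text{value of the computed solution}\ \le\ \sum_i\lambda_i\ \le\ 2\mu\,\mathsf{opt}.\tag{1}$$
This proves Theorem 4 for $d=0$.

Given an ordering $v_1,\dots,v_n$ of $V$, let $V_j=\{v_1,\dots,v_j\}$. An arc **crosses** $V_j$ if exactly one of its ends lies in $V_j$. Put
$$B=11\mu hK.$$
Position $j$ is **light** for $f$ if the total flow $F$ on the arcs crossing $V_j$ is at most $B$. Positions $0$ and $n$ are always light.

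**Lemma 2.** *For a feasible instance one can compute, in polynomial time, an ordering of $V$ with the following property. Let $f$ be an optimal solution, and let $A$ be the set of arcs that cross $V_j$ for some light position $j$. Then*
$$\mathrm{val}_A(f)\ge\frac{\mathsf{opt}}{4\mu h}.$$

*Proof.* Choose a commodity $i$ with $\lambda=\lambda_i$ largest. By (1), $\mathsf{opt}\le h\lambda$. Let $x$ be the min-cost flow in its split network, and let $\kappa_a$ and $c_a$ denote the capacities and costs of that network. By the optimality conditions for min-cost flows [2], we can compute potentials $y$ such that every split arc $a=\alpha\beta$ satisfies
$$x_a<\kappa_a\ \Rightarrow\ y(\beta)-y(\alpha)\le c_a,\qquad\quad x_a>0\ \Rightarrow\ y(\beta)-y(\alpha)\ge c_a.\tag{2}$$

We may assume that $y(v^-)\le y(v^+)$ for all $v$. Indeed, if this fails at $v$, then $x$ is zero on $v^-v^+$, and hence on all arcs leaving $v^+$. So raising $y(v^+)$ to $y(v^-)$ preserves (2).

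Order $V$ by non-decreasing $y(v^-)$. For a real number $z$ let
$$S_z=\{\alpha:y(\alpha)\le z\},\qquad U_z=\{v\in V:v^-\in S_z\}.$$
Each $U_z$ is a prefix of the ordering. By (2), no arc with $x_a>0$ enters $S_z$. Hence the $x$-flow leaving $S_z$ equals the net supply of $S_z$, which is at most $K$.

A split arc $a=\alpha\beta$ leaves $S_z$ exactly when $z\in[y(\alpha),y(\beta))$. Divide this possibly empty interval into two parts:
$$I_a=\big[y(\alpha),\,\min\{y(\beta),y(\alpha)+c_a\}\big),\qquad J_a=\big[y(\alpha)+c_a,\,y(\beta)\big).$$
The length of $I_a$ is at most $c_a$, and by (2) it equals $c_a$ if $x_a>0$. Also by (2), $J_a\neq\emptyset$ implies $x_a=\kappa_a$. Define
$$\gamma(z)=\sum_{a:\,z\in I_a}x_a,\qquad \Gamma(z)=\sum_{a:\,z\in I_a}F_a.$$
We prove three facts about these functions.

(i) *We have $\gamma(z)\le K$, $\int\gamma=\lambda$, and $\int\Gamma\le2\mu h\lambda$.*

The first two statements follow from the observations above. For the third, Lemma 1 gives $\int\Gamma\le\sum_ec_eF_e\le2\mu\,\mathsf{opt}\le2\mu h\lambda$.

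(ii) *We have $\Gamma(z)\ge\gamma(z)$ for all $z$.*

The $f^i$-flow leaving $S_z$ is at least the net supply of $S_z$, so it is at least the $x$-flow leaving $S_z$. On arcs with $z\in J_a$ we have $f^i_a\le\kappa_a=x_a$. Therefore $f^i$ carries at least as much as $x$ on the other leaving arcs, which are those with $z\in I_a$.

(iii) *The total flow $F$ on the arcs leaving $U_z$ is at most $\Gamma(z)+\mu K$.*

Every arc with $z\in J_a$ leaves $S_z$ and has $x_a=\kappa_a\ge1$. So there are at most $K$ such arcs, and $F$ is at most $\mu$ on each. Thus the total flow $F$ leaving $S_z$ is at most $\Gamma(z)+\mu K$.

Now let $uv$ leave $U_z$. Then either $u^+v^-$ or $u^-u^+$ leaves $S_z$. In the latter case, the flow on $u^-u^+$ is at least the flow on all arcs leaving $u$ together. Hence the flow leaving $U_z$ is at most the flow leaving $S_z$, which proves (iii).

Call $z$ **good** if $\Gamma(z)\le4\mu hK$. By (i), the other values of $z$ form a set of measure at most $\lambda/(2K)$. This set contributes at most $\lambda/2$ to $\int\gamma$. Using (ii),
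$$\int_{\text{good}}\Gamma\ \ge\ \int_{\text{good}}\gamma\ \ge\ \frac\lambda2.\tag{3}$$

Let $z$ be good. By (iii), the flow leaving $U_z$ is at most $5\mu hK$. By flow conservation, the flow entering $U_z$ exceeds the flow leaving it by at most $K$. So the position of $U_z$ is light.

Moreover, suppose that $z\in I_a$. Then $c_a>0$, so $a=u^+v^-$ comes from an arc $e=uv$ of $G$. Since $y(u^-)\le y(u^+)\le z<y(v^-)$, the arc $e$ crosses $U_z$, and thus $e\in A$. Together with (3), this gives
$$\sum_{e\in A}c_eF_e\ \ge\ \int_{\text{good}}\Gamma\ \ge\ \frac\lambda2\ \ge\ \frac{\mathsf{opt}}{2h}.$$
The claim now follows from Lemma 1. ∎

The next lemma turns this ordering into a better ratio.

**Lemma 3.** *Suppose that an algorithm $\mathcal A$ has ratio $\rho\ge1$ on instances with $h$ commodities, load $\mu$, and size $23\mu hK$. Then instances with $h$ commodities, load $\mu$, and size $K$ admit ratio*
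$$1+(\rho-1)\Big(1-\frac1{4\mu h}\Big),$$
*using $N^{O(\mu hK)}$ calls to $\mathcal A$ and $N^{O(\mu hK)}$ additional time.*

*Proof.* Compute the ordering of Lemma 2. A **border** is a pair $(j,\phi)$, where $0\le j\le n$ and $\phi$ prescribes an integer $0\le\phi^i_e\le\kappa^i_e$ for every commodity $i$ and every arc $e$ crossing $V_j$. We require these integers to sum to at most $B$. There are at most $(n+1)(h|E|+1)^B$ borders.

Two borders $(j,\phi)$ and $(j',\phi')$ with $j<j'$ are **compatible** if they agree on the arcs that cross both $V_j$ and $V_{j'}$. They define the **block** $W=V_{j'}\setminus V_j$. An arc with exactly one end in $W$ crosses exactly one of $V_j$ and $V_{j'}$, so its flows are prescribed.

For $v\in W$, let $b_v$ be the largest threshold $\tau^e_v$ among these arcs that are incident to $v$ and have positive prescribed flow. The **block instance** is defined on $G[W]$ as follows:

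- the capacities are unchanged;
- the prescribed flow of commodity $i$ entering $v$ is added to $p^i_v$, and the prescribed flow leaving $v$ is added to $q^i_v$;
- each threshold $\tau^e_v$ is replaced by $\max\{\tau^e_v-b_v,0\}$.

This instance has load $\mu$ and size $K+2B\le23\mu hK$. If $\tau$ is the largest original threshold at $v$ of a used arc inside $W$, then $v$ pays in total
$$\max\{b_v,\tau\}=b_v+\max\{\tau-b_v,0\}.\tag{4}$$

> **Algorithm 1**
>
> 1. Form an acyclic digraph whose nodes are the borders.
> 2. For each compatible pair whose block instance is feasible, run $\mathcal A$ on that instance. Add an arc from the earlier border to the later one. Its length is $b(W)=\sum_{v\in W}b_v$ plus the value of the returned solution.
> 3. Find a shortest path from $(0,\emptyset)$ to $(n,\emptyset)$. Return the flows of its borders and blocks.

Consider any path in step 3. Its blocks partition $V$. An arc of $G$ between different blocks crosses a consecutive run of borders on the path, and these borders agree on its flows. So the returned flows are well defined.

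The constraints at a node $v$ are exactly its constraints in its block instance. Hence the returned flows are feasible. By (4), their value equals the length of the path.

It remains to exhibit a short path. Let $f$ be optimal, and take the borders that $f$ induces at all its light positions. Consecutive ones are compatible. The restriction of $f$ to each block is feasible for the block instance. The arcs between different blocks are precisely the arcs of the set $A$ in Lemma 2, so
$$X:=\sum_Wb(W)=\mathrm{val}_A(f)\ge\frac{\mathsf{opt}}{4\mu h}.$$
By (4), the restrictions of $f$ have total value $\mathsf{opt}-X$ in the block instances. The path therefore has length at most
$$X+\rho(\mathsf{opt}-X)=\mathsf{opt}+(\rho-1)(\mathsf{opt}-X)\le\Big(1+(\rho-1)\Big(1-\frac1{4\mu h}\Big)\Big)\mathsf{opt}.$$
The bounds on the time and on the number of calls follow from the number of borders. ∎

To prove Theorem 4, apply Lemma 3 recursively to depth $d$, with the basic algorithm at the bottom. The parameters $h$ and $\mu$ never change. So the excess $2\mu-1$ of the basic ratio over $1$ is multiplied $d$ times by $1-1/(4\mu h)$.

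Instances at depth $j$ have size $K(23\mu h)^j$. The exponent of $N$ in the running time is thus
$$O\Big(1+\sum_{j<d}\mu hK(23\mu h)^j\Big)=O\big(K(23\mu h)^d\big).$$
This finishes the proof of Theorem 4.

## 3 Algorithm for bounded total demand (Theorem 1)

Take an instance of Activation Survivable Network. If it is undirected, replace each edge by two opposite arcs, both with the thresholds and the capacity of that edge.

Commodity $i$ has supply $r_i$ at $s_i$ and demand $r_i$ at $t_i$. Its capacity is $r_i$ at these two nodes. On every other node, and on every arc, its capacity is the minimum of $r_i$ and the given capacity.

A feasible assignment activates $r_i$ simple paths for each $i$. These paths define flows $f$ with $\mathrm{val}(f)$ at most the value of the assignment.

Conversely, let $f$ be feasible, and delete all flow cycles from each $f^i$. Now no commodity uses both arcs of an undirected edge. So $f^i$ decomposes into $r_i$ paths that respect the given capacities. An assignment of value at most $\mathrm{val}(f)$ activates all these paths.

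The two instances are therefore equivalent, and we may take $K=\mu=D$ and $h\le D$. Apply Theorem 4 with
$$d=\lceil4\mu h\ln(2\mu/\epsilon)\rceil.$$
The ratio is at most $1+2\mu e^{-d/(4\mu h)}\le1+\epsilon$. The exponent of $N$ is
$$O\big(D(23D^2)^d\big)=(2D/\epsilon)^{O(D^2\log2D)}.$$
This proves Theorem 1.

For Corollary 1, we model an edge cost $w_e$ by subdividing $e$. Both thresholds at the new node equal $w_e$, and all other thresholds are zero. The new node and the two halves of $e$ get the capacity of $e$. Nodes that should be uncapacitated get capacity $D$. This covers Survivable Network and Fixed Cost $k$-Flow.

The two fault-tolerant problems are instances of Fixed Cost Flow, by the max-flow min-cut theorem.

- In Fault-Tolerant Path, every $st$-cut needs one safe edge or $k+1$ edges. Give safe edges capacity $k+1$ and vulnerable edges capacity $1$, and ask for flow $k+1$.
- In Fault-Tolerant Flow, every $st$-cut needs $\ell$ safe edges or $\ell+1$ edges. Give safe edges capacity $\ell+1$ and vulnerable edges capacity $\ell$, and ask for flow $\ell(\ell+1)$.

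## 4 Disjoint paths (Theorem 2)

We first prove the running time. Subdivide every $st$-edge by a node with zero thresholds. Try all pairs of values $a_s,a_t$ among the thresholds at $s$ and $t$. For each pair, pay $a_s+a_t$, delete the edges that need more at $s$ or at $t$, and set the remaining thresholds at these two nodes to zero.

Replace $s$ by $k$ copies with supply $1$ each, and $t$ by $k$ copies with demand $1$ each. Every copy inherits the edges of the original node. With all capacities equal to $1$, we get an Activation Multiflow instance with $h=\mu=1$ and $K=k$.

Theorem 4 gives ratio $1+(3/4)^d$. For $d=\lceil\log_{4/3}(1/\epsilon)\rceil$ this is at most $1+\epsilon$. Since $\log_{4/3}23<11$, we have $23^d=O(\epsilon^{-11})$, as required.

For the hardness we use Label Cover. An instance has disjoint variable sets $X,Y$, alphabets $\Sigma,\Sigma'$, and a set $C$ of constraints. A constraint $c$ consists of $x_c\in X$, $y_c\in Y$, and a map $\pi_c:\Sigma\to\Sigma'$. A labeling $\sigma$ satisfies $c$ if $\pi_c(\sigma(x_c))=\sigma(y_c)$. We assume that every variable occurs in some constraint.

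By the PCP theorem [4] and parallel repetition [22], for every $\delta>0$ there are alphabets for which it is NP-hard to distinguish two cases:

- some labeling satisfies all the constraints;
- every labeling satisfies at most $\delta|C|$ constraints.

A **selection** is a subset of $C\times\Sigma$ of the form $\{(c,a_c):c\in C\}$. It is an **$X$-selection** if, for some labeling $\sigma$ of $X$, we have $a_c=\sigma(x_c)$ for all $c$. It is a **$Y$-selection** if, for some labeling $\sigma$ of $Y$, we have $\pi_c(a_c)=\sigma(y_c)$ for all $c$.

In the first case, some selection is of both kinds. In the second case, an $X$-selection and a $Y$-selection share at most $\delta|C|$ pairs, since a common pair $(c,a)$ certifies that the two labelings satisfy $c$. We may assume that a $Y$-selection exists. This is easy to test, and otherwise the first case is impossible.

**Lemma 4.** *One can construct in polynomial time a set $Z\supseteq C\times\Sigma$ and simple bipartite graphs $H_X,H_Y$, each with two copies of $Z$ as its sides, such that:*

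1. *For every $j\in C\times\Sigma$, each graph has a **special** edge joining the two copies of $j$.*
2. *The sets of special edges contained in perfect matchings of $H_X$ are exactly the $X$-selections. The same holds for $H_Y$ and the $Y$-selections.*

*Proof.* We first build two acyclic digraphs, each with a source and a sink, by series and parallel compositions. Each digraph has one arc for every pair $(c,a)$.

- The first is a series of gadgets, one for each $x\in X$. The gadget of $x$ has a parallel branch for each $a\in\Sigma$. This branch is a path formed by the arcs $(c,a)$ with $x_c=x$.
- The second is a series of gadgets, one for each $y\in Y$. The gadget of $y$ has a parallel branch for each $b\in\Sigma'$. This branch is a series of bundles, one for each $c$ with $y_c=y$. The bundle consists of the parallel arcs $(c,a)$ with $\pi_c(a)=b$, and it may be empty.

The source-to-sink paths of the two digraphs are exactly the $X$-selections and the $Y$-selections, respectively. Subdivide every arc into three, and call the middle one special.

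Turn each digraph into a bipartite graph. The left side has a node $u^{out}$ for each $u$ other than the sink. The right side has a node $u^{in}$ for each $u$ other than the source. Add an edge $u^{out}v^{in}$ for each arc $uv$, and an edge $u^{out}u^{in}$ for each inner node $u$.

In a perfect matching, the edges that come from arcs form a source-to-sink path together with cycles. The digraph is acyclic, so there are no cycles. Conversely, every source-to-sink path extends to a perfect matching.

Finally, add isolated edges until the two bipartite graphs have equally large sides. The special edges are pairwise disjoint, so we can name the nodes as in property 1. ∎

Let $k=|Z|$ and fix an integer $L\ge2$. Our graph has nodes $s,t$ and layers $Z_0,\dots,Z_L$, each a copy of $Z$. Between $Z_{i-1}$ and $Z_i$ put $H_X$ if $i$ is odd, and $H_Y$ if $i$ is even. Join $s$ to all of $Z_0$, and $t$ to all of $Z_L$. Special edges have threshold $1$ at both ends. All other thresholds are $0$.

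Each layer has $k$ nodes and separates $s$ from $t$. So in any system of $k$ internally disjoint $st$-paths, every path has exactly one node in every layer. Such systems are therefore precisely the sequences of perfect matchings between consecutive layers.

Let $T_i$ be the selection given by the $i$-th matching, and put $T_0=T_{L+1}=\emptyset$. The copy of $j$ in $Z_i$ pays $1$ exactly when $j\in T_i\cup T_{i+1}$. The cheapest assignment that activates the paths thus has value
$$\sum_{i=0}^L|T_i\cup T_{i+1}|=2L|C|-\sum_{i=1}^{L-1}|T_i\cap T_{i+1}|.$$

If all constraints can be satisfied, we can make $T_1,\dots,T_L$ equal, which gives value $(L+1)|C|$. In the other case, every solution has value at least $(2-\delta)L|C|$. The quotient $(2-\delta)L/(L+1)$ exceeds $2-\epsilon$ for small $\delta$ and large $L$. This concludes the proof of Theorem 2.

## 5 Edge-cover with bounded slope (Theorem 3)

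In Activation Edge-Cover, every node of a terminal set $R$ must be incident to an activated edge. For $u\in R$, let $q_u$ be the least threshold $\tau^e_u$ at $u$. Let $q_u+c_u$ be the least value of $\tau^e_u+\tau^e_v$ over the edges $e=uv$. Following [20], the **slope** is $\max_{u\in R}c_u/q_u$, and the instance is **$\theta$-bounded** if its slope is at most $\theta$.

We use Feige's theorem [9] in the form given by Feige, Lovász and Tetali [10]. For all $\beta_0,\delta>0$, given a set system on $n$ elements and an integer $m$, it is NP-hard to distinguish two cases:

- some $m$ sets cover all the elements;
- for every $x\le\beta_0m$, any $x$ sets leave at least a fraction $(1-1/m)^x-\delta$ of the elements uncovered.

Instances with bounded $m$ can be decided by enumeration. So we may assume that $(1-1/m)^x\ge e^{-x/m}-\delta$ for all $x\le\beta_0m$.

Write $\omega=\omega(\theta)$ and take $\beta_0=2+\omega$. The terminals are the elements, and all thresholds at terminals equal $1/n$. Each set is a node joined to its elements, with threshold $\omega/m$ at the set node. Each element also has a private neighbor, with threshold $\theta/n$ at that neighbor. The instance is $\theta$-bounded. Rounding the thresholds down to nearby rationals changes the bounds below by an arbitrarily small amount.

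In the first case, the optimum is at most $1+\omega$.

In the second case, consider a solution that pays for $\beta m$ set nodes. If $\beta\ge\beta_0$, its value is at least $1+\omega(2+\omega)=(1+\omega)^2$. Otherwise it must also pay for the private neighbors of the uncovered elements, so its value is at least
$$1+\beta\omega+\theta e^{-\beta}-2\theta\delta.$$
This expression is smallest at $\beta=\ln(\theta/\omega)=1+\omega$, where it equals $(1+\omega)^2-2\theta\delta$.

The quotient of the two cases tends to $1+\omega$ as $\delta\to0$, which proves Theorem 3.
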